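# The Time–Space Tradeoff for Metric Clustering with Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

In an arbitrary metric, $k$-median and $k$-means can be approximated over a sliding window with $\tilde O(k)$ memory and fast updates. Borassi, Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam (2020) asked whether this is possible under arbitrary deletions. We show that it is not, and we determine the whole tradeoff between memory and update time up to polylogarithmic factors.

For a stream of $n$ updates in an $N$-point metric, with $T$ distance evaluations per update, the optimal memory is
$$\tilde\Theta\big(\min\{n,\;kN/T\}\big).$$
The lower bound holds for every $k\ge2$, every approximation factor, and general randomized algorithms. In a large metric space, an algorithm with polynomial update time therefore needs essentially as much memory as storing its input. The upper bound produces a $(1+\varepsilon)$-coreset. At $T=N$ it uses $\tilde O(k)$ memory in every finite metric. We also determine the tradeoff when each deletion reveals when its point was inserted.

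## 1. Introduction

### 1.1 Model

Let $d$ be a metric on $U=[N]$ with nonzero distances in $[1,\Delta]$. The algorithm accesses $d$ through an oracle. It may query any pair of points, including points that were deleted or never inserted.

A stream of at most $n$ updates, fixed in advance, inserts absent points and deletes present ones. Let $X$ be the final set of *live* points. Put
$$\operatorname{cost}(X,C)=\sum_{x\in X}d(x,C)^p,\qquad \mathrm{OPT}=\min_{C\subseteq U,\ 1\le |C|\le k}\operatorname{cost}(X,C).$$
The cases $p=1,2$ are $k$-median and $k$-means. For $p=\infty$ ($k$-center), the cost is $\max_{x\in X}d(x,C)$.

An *$\alpha$-approximation algorithm* outputs, with probability at least $2/3$, at most $k$ centers of cost at most $\alpha\,\mathrm{OPT}$. An *$\varepsilon$-coreset* is a positively weighted subset of $X$ whose cost is $(1\pm\varepsilon)\operatorname{cost}(X,C)$ for every set $C$ of at most $k$ centers.

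The algorithm keeps $S$ bits between updates. As in [1], update time is measured in distance queries. We say the algorithm uses *$T$ queries per update* if, for every $t$, it makes at most $Tt$ queries in expectation up to the end of update $t$.

In the *timestamped* model, each deletion also supplies the index of the update that last inserted that point.

Throughout, $k\ge2$, $2k\le n\le N$ and $1\le T\le N$. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polylogarithmic in $N\Delta$.

### 1.2 Previous results

**Restricted deletions.** In general metrics, a constant approximation in $\tilde O(k)$ memory is known for insertion-only streams [2] and for sliding windows [1]. Braverman, Lang, Levin and Monemizadeh [3] noted in 2015 that nothing was known for general metrics with insertions and deletions. Borassi et al. [1] state that "in the fully-dynamic case, obtaining a $\tilde O(k)$ memory, low update time algorithm, for the *arbitrary* metric $k$-clustering case with general $\ell_p$ norms is an open problem."

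**Restricted metrics.** With arbitrary deletions, memory nearly linear in $k$ is known for Euclidean space [4, 5, 6] and for bounded doubling dimension [4].

**Unrestricted memory.** Fully dynamic algorithms for general metrics achieve a constant approximation with $\tilde O(k)$ update time [7, 8, 9]. They store all live points.

**Lower bounds.** Known oracle lower bounds give $\Omega(k)$ queries per update [10] and do not concern memory. For diameter in general metrics, Khanna, Padaki, Singal and Waingarten [11] show that a $c$-approximation takes space $N^{\Theta(1/c)}$ when queries are unlimited. Euclidean counterparts appear in [12, 13]. Theorem 2 below shows that no such bound holds for $k$-median or $k$-means when queries are unlimited. A polynomial lower bound for these problems must therefore use time and space together.

To my knowledge, for these two problems in general metrics with arbitrary deletions, no constant approximation in $\tilde O(k)$ memory was known at any update time. Nor was any memory lower bound beyond $k$ times a polylogarithm known.

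### 1.3 Results

Let
$$\Phi=\min\Big\{n,\ \frac{kN}{T},\ \frac{kn}{T}+\sqrt{kn}\Big\}.$$

**Theorem 1 (lower bounds).** Let $\alpha\ge1$ and $p\in[1,\infty]$. Every $\alpha$-approximation algorithm using $T$ queries per update satisfies:

- **(a)** $S=\Omega\big(\min\{n,kN/T\}/\log^3(nT)\big)$ in the ordinary model;
- **(b)** $S=\Omega(\Phi/\log k)$ in the timestamped model.

The constants are absolute. The bounds hold on ultrametrics with distances $1,D,D^2$, where $D=\lfloor\alpha n\rfloor+1$. They hold even if the algorithm has a free read-only random tape, unlimited computation, and unlimited queries after the stream ends.

**Theorem 2 (algorithms).** Fix $p\in[1,\infty)$ and let $\bar p=\max\{2,p\}$. For every $\varepsilon\in(0,1)$ there is a one-pass algorithm that outputs an $\varepsilon$-coreset with probability at least $1-N^{-3}$. Each update takes at most $T$ queries and $\tilde O(T+\varepsilon^{-\bar p})$ time in the worst case. The memory, including random seeds, is:

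- **(a)** $\tilde O(\varepsilon^{-\bar p}\,kN/T)$ in the ordinary model;
- **(b)** $\tilde O\big(\varepsilon^{-\bar p}(kn/T+\sqrt{kn})\big)$ in the timestamped model.

Here a distance is assumed to fit in $\tilde O(1)$ bits. An optimal solution for the coreset is a $(1+O(\varepsilon))$-approximation for $X$. One can also simply store $X$ in $O(n\log N)$ bits. This gives the following.

**Corollary 3.** Fix $p<\infty$ and $\varepsilon>0$. For all $\alpha\ge1+\varepsilon$ and $\Delta\ge(2\alpha n)^2$, the optimal memory of an $\alpha$-approximation algorithm is $\tilde\Theta(\min\{n,kN/T\})$. With timestamps it is $\tilde\Theta(\Phi)$.

In particular, the question of [1] has a negative answer. Take any fixed integer $b\ge1$ and $N=n^{b+1}$, so that a point has $O(\log n)$ bits. Even for $k=2$, and with $n^b$ queries per update, every approximation algorithm needs $\Omega(n/\log^3 n)$ bits. Timestamps reduce this to $\tilde\Theta(\sqrt n)$.

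### 1.4 Ideas

The lower bound uses many hidden clusters. In each phase, a random half of the clusters is deleted and the others double in size. The oldest points of the final clusters arrived when there were too many clusters to recognize, so the algorithm has typically never seen them close to anything. Any of them could be an outlier that needs its own center, and so the algorithm must remember them. But a small memory cannot distinguish the old points of a cluster from its new points. The algorithm must therefore remember a constant fraction of all the final points.

The algorithm hashes each point to a nearby landmark and samples uniformly from each hash bucket. The hash is a sparse partition, or consistent hash [14, 15], which we build from Thorup–Zwick landmarks [16]. The analysis uses the radii and greedy selection of Mettu and Plaxton [17], together with importance-sampling arguments in the style of [18, 19].

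## 2. Tools for the lower bounds

Fix an algorithm as in Theorem 1, with random tape $\omega$. Put $\kappa=k-1$ and $\delta=1/300$.

### 2.1 Normalization

Fix any metric and insert a uniformly random $k$-subset of $U$. Then $\mathrm{OPT}=0$, so a correct output equals that subset. For fixed $\omega$ there are at most $2^S$ outputs. Hence $2^S\ge\frac23\binom Nk$, and
$$S=\Omega(k+\log N).\tag{1}$$

After increasing $S$ by a constant factor, we may assume that $S\ge\log_2(N+1)$, that the state contains an update counter, and that the algorithm ignores all updates after the $n$th. The memory and query bounds then hold on streams of every length.

We may also assume $T\ge k$. Raising $T$ to $k$ changes the claimed bounds only by constant factors.

### 2.2 Two lemmas about small memory

**Lemma 4.** Suppose that, conditioned on $\mathcal G$, a set $Y$ is fixed and $(\sigma_u)_{u\in Y}$ are independent uniform signs. Let $M$ be any random variable with at most $2^S$ values, and put $b_u=\mathbb E[\sigma_u\mid\mathcal G,M]$. Then
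$$\mathbb E\sum_{u\in Y}|b_u|\le\sqrt{2S\,\mathbb E|Y|}.$$

*Proof.* Condition on $\mathcal G$. The vector $s(M)=(\operatorname{sign}b_u)_u$ takes at most $2^S$ values, and $\mathbb E\sum_u|b_u|=\mathbb E[s(M)\cdot\sigma]$. For $t>0$, Jensen's inequality gives
$$e^{t\,\mathbb E[s(M)\cdot\sigma]}\le\sum_s\mathbb E\,e^{t\,s\cdot\sigma}\le2^Se^{t^2|Y|/2}.$$
Optimizing $t$ gives the bound $\sqrt{2S|Y|}$. Now average over $\mathcal G$ and use concavity. ∎

Suppose the points have colors, and a query asks whether two distinct points have the same color. A query is *positive* if they do. A point is *touched* if it occurs in a positive query.

**Lemma 5.** Suppose some *known* points have fixed colors. Suppose the remaining *hidden* points have independent colors, each taking any given value with probability at most $q\le1/4$. Fix $2^S$ deterministic adaptive query procedures. Run one of them, selected by a random variable that may depend arbitrarily on the colors. If $Q$ is the number of queries made, then
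$$\mathbb E[\text{number of touched hidden points}]\le2S+8q\,\mathbb EQ.$$

*Proof.* Merge all known points into one root vertex, and consider the graph of positive queries made so far. Call a positive query *new* if it joins two different components. Let $w\in\{0,1\}^Q$ mark the new queries, and let $r$ be their number.

For a fixed procedure, $w$ determines the run step by step. A query inside a component has an answer that is already determined, because a component without the root is monochromatic and all colors in the root component are known. The answer to any other query is the next bit of $w$. Hence the possible strings $w$ form a prefix-free set.

The $r$ new queries specified by $w$ form a forest. Root each tree, using the root vertex if it is present. Each of the $r$ child vertices is a hidden point that must match the color of a specified point above it. So $w$ has probability at most $q^r$. For a fixed procedure, therefore,
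$$\mathbb E\big[2^r(1-2q)^Q\big]\le\sum_w(2q)^r(1-2q)^{Q-r}\le1.$$
The last sum is at most $1$ because its terms are probabilities of disjoint events for a sequence of coin flips with bias $2q$.

Summing over the procedures gives $\mathbb E[2^r(1-2q)^Q]\le2^S$ for the selected one. By Jensen's inequality,
$$\mathbb Er\le S+\log_2\frac1{1-2q}\cdot\mathbb EQ\le S+4q\,\mathbb EQ.$$
The first positive query involving a hidden point is new. So at most $2r$ hidden points are touched. ∎

### 2.3 The hard metrics and a membership test

For a coloring $\pi:U\to[m]$ and $u\ne v$, define the ultrametric
$$d_\pi(u,v)=\begin{cases}1&\text{if }\pi(u)=\pi(v)\text{ and }u\equiv v\pmod 2,\\ D&\text{if }\pi(u)=\pi(v)\text{ and }u\not\equiv v\pmod 2,\\ D^2&\text{if }\pi(u)\ne\pi(v).\end{cases}$$
A query to $d_\pi$ is equivalent to a same-color query. Let $d_{\pi,z}$ be the metric obtained by giving $z$ a fresh color. A run with oracle $d_\pi$ that does not touch $z$ is identical to the run with oracle $d_{\pi,z}$.

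Both hard distributions have the following form. Let $V$ be the set of odd points. Choose independently:

- a uniform color $\pi(u)\in[m]$ for each $u\in U$;
- a uniform value $\tau(u)\in[0,1]$ for each $u\in V$;
- a collection of random color sets, including a set $A^*$ of $\kappa$ *surviving* colors.

The *main stream* updates only points of $V$. The number of updates to $u$ depends only on $\pi(u)$, $\tau(u)$ and the color sets. For a parameter $\theta\le1/4$, define
$$X=\{u\in V:\pi(u)\in A^*,\ \tau(u)\le\theta\},\qquad G=\{u\in V:\pi(u)\in A^*,\ \theta<\tau(u)\le2\theta\}.$$
The main stream ends with live set $X$. Points of $X$ are updated once, and points of $G$ are never updated. Put
$$\lambda=\mathbb E|X|=\mathbb E|G|=\kappa\theta|V|/m.$$
After the main stream we insert one *helper* $y$: the least even point with color in $A^*$, if there is one.

We will arrange two conditions.

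- **(C1)** Given the color sets, the main stream has expected length at most $\delta n$.
- **(C2)** $\lambda\ge2k\ln(k/\delta)$.

Each construction specifies a *checkpoint* in the stream. Run the algorithm with oracle $d_\pi$ up to the checkpoint, and let $\mathcal T$ be the set of points touched. Then, separately for each $z\in V$, finish the run from that state with oracle $d_{\pi,z}$. Let $R$ be the set of those $z$ that appear in their own run's output.

For random sets $B,P$ write
$$\langle B\mid P\rangle=\frac{\mathbb E|B\cap P|}{\mathbb E|P|}.$$
This quantity is monotone and subadditive in $B$.

**Lemma 6.** Assume (C1) and (C2). Let $P=\{u\in X:\tau(u)\le\theta'\}$, where $0<\theta'\le\theta$. Then
$$\langle R\cup\mathcal T\mid P\rangle\ge\tfrac23-3\delta,\qquad \langle R\mid G\rangle\le\tfrac13+3\delta+\langle\mathcal T\mid G\rangle.$$

*Proof.* Fix $z\in V$. Condition on values of $\pi(z)$, $\tau(z)$ and the color sets for which $z\in X\cup G$. Call the instance *regular* if the whole stream has length at most $n$, the helper exists, and $X\setminus\{z\}$ contains every color of $A^*$.

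By Markov's inequality, the length condition fails with probability at most $\delta n/(n-2)\le2\delta$. Each of the other $\kappa+1$ requirements fails with probability at most $(1-\theta/m)^{|V|-1}\le e^{-\lambda/(2k)}\le\delta/k$. The instance is independent of $\omega$. So with probability at least $2/3-3\delta$, the instance is regular and the algorithm, run throughout with $d_{\pi,z}$, is correct.

We claim that on this event the output contains $z$ if and only if $z\in X$.

- Suppose $z\in X$. Choosing $z$ and one other point of $X$ of each surviving color costs at most $nD^p$. A solution omitting $z$ costs at least $D^{2p}>\alpha nD^p$.
- Suppose $z\in G$. The $\kappa$ color classes of $X$ and the helper form $k$ groups of diameter at most $1$, so $\mathrm{OPT}\le n$. Any point is at distance less than $D$ from at most one group, and $z$ is at distance less than $D$ from none. A solution containing $z$ therefore costs at least $D^p>\alpha n$.

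For $p=\infty$ the two comparisons are $D^2>\alpha D$ and $D>\alpha$.

If $z\notin\mathcal T$, this run is exactly the one that decides whether $z\in R$. Summing over $z$ gives both inequalities. ∎

## 3. Proof of Theorem 1(a)

### 3.1 The stream

Let $h$ be the least positive integer with
$$m:=\kappa2^h\ge(h+1)T/\delta.$$
Since $T\ge k$, we have $h\ge2$. Minimality gives $m<2hT/\delta$ and $h=O(\log T)$. Put
$$\nu=\min\Big\{\frac{\delta n}{h+1},\ \frac{\kappa|V|}{4m}\Big\}=\Omega\Big(\frac{\min\{n,kN/T\}}h\Big).$$
If $\nu<2k\ln(k/\delta)$, the theorem follows from (1). Otherwise it suffices to derive a contradiction from
$$S\le\delta^2\nu/(h+1)^2.\tag{2}$$

Let $A_0=[m]$. For $1\le j\le h$, let $A_j$ be a uniformly random half of $A_{j-1}$. Put $\theta_j=2^j\nu/|V|$ and
$$Y_j=\{u\in V:\pi(u)\in A_j,\ \tau(u)\le\theta_j\}.$$
Then $\mathbb E|Y_j|=\nu$ for every $j$.

Phase $0$ inserts $Y_0$. Phase $j\ge1$ deletes $Y_{j-1}\setminus Y_j$ and then inserts $Y_j\setminus Y_{j-1}$. Each set is processed in increasing order of point name. Let $M_j$ be the state after phase $j$, using oracle $d_\pi$. The checkpoint is the end of phase $h$.

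This fits Section 2.3 with $A^*=A_h$, $\theta=\theta_h\le1/4$, $X=Y_h$ and $\lambda=\nu$. Given the color sets, each phase has expected length $\nu$. So (C1) and (C2) hold. If $Q_j$ is the number of queries in phase $j$, then
$$\sum_j\mathbb EQ_j\le T(h+1)\nu\le\delta\nu m.\tag{3}$$

Let $X_j=X\cap Y_j$ be the final points that have arrived by the end of phase $j$. Then $\mathbb E|X_j|=2^{j-h}\nu$. We will use the following fact twice.

> **(★)** Given $\omega,\pi,\tau,A_0,\dots,A_j$, which determine the run through phase $j$, each point of $Y_j$ belongs to $X_j$ with probability $2^{j-h}$.

### 3.2 Few old points are touched

Let $\mathcal T_j$ be the set of points touched in phase $j$. Put $I_0=\emptyset$, and $I_j=Y_{j-1}\triangle Y_j$ for $j\ge1$. Let $Z_j=\mathcal T_j\setminus I_j$.

**Lemma 7.** $\sum_{j=0}^h\mathbb E|Z_j|\le18\delta\nu$.

*Proof.* For $j\ge1$, condition on $\omega$, the color sets, the updates of phase $j$, and the colors of the points in $I_j$. This conditions each pair $(\pi(u),\tau(u))$ separately. A point outside $I_j$ is conditioned only on being outside $I_j$, an event of probability at least $1-\theta_j\ge1/2$. So the colors outside $I_j$ remain independent, and each takes any given value with probability at most $2/m$.

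Phase $j$ is now one of $2^S$ deterministic procedures, selected by $M_{j-1}$. Lemma 5 gives
$$\mathbb E|Z_j|\le2S+16\,\mathbb EQ_j/m.$$
The same bound holds for $j=0$ with all points hidden, because $Y_0$ is independent of $\pi$. Sum over $j$ and apply (2) and (3). ∎

Points of $G$ lie in no $I_j$, so
$$\langle\mathcal T\mid G\rangle\le18\delta.\tag{4}$$
For $j\ge1$, the set $X_{j-1}$ is contained in $X_j$ and is disjoint from $I_j$. By (★), $\mathbb E|Z_j\cap X_j|\le2^{j-h}\,\mathbb E|Z_j|$ for every $j$. Hence
$$\langle\mathcal T_0\mid X_0\rangle\le\frac{\mathbb E|Z_0|}\nu,\qquad\langle\mathcal T_j\mid X_{j-1}\rangle\le\frac{2\,\mathbb E|Z_j|}\nu\quad(j\ge1).\tag{5}$$

### 3.3 The rest of the run cannot tell old points from new ones

Define
$$B_j=R\cup\mathcal T_{j+1}\cup\dots\cup\mathcal T_h.$$
These are the points that are touched after phase $j$ or pass the final test.

**Lemma 8.** For $1\le j\le h$,
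$$\langle B_j\mid X_{j-1}\rangle\le\langle B_j\mid X_j\rangle+\sqrt{2S/\nu}.$$

*Proof.* Let $\mathcal G=(\omega,\pi,A_0,\dots,A_j,Y_j)$. For $u\in Y_j$, put $\sigma_u=1$ if $\tau(u)\le\theta_{j-1}$ and $\sigma_u=-1$ otherwise. Given $\mathcal G$, these are independent uniform signs. Let $b_u=\mathbb E[\sigma_u\mid\mathcal G,M_j]$.

Given $\mathcal G$, the remaining randomness splits into two independent parts:

- the *past*: the values $\tau(u)$ with $u\in Y_j$ or $\pi(u)\notin A_j$;
- the *future* $\mathcal F$: all other values $\tau(u)$, together with $A_{j+1},\dots,A_h$.

A point whose $\tau$-value belongs to the future has $\tau(u)>\theta_j$, so it is not updated in phases $0,\dots,j$. Thus $\sigma$ and $M_j$ are determined by $\mathcal G$ and the past. It follows that
$$\mathbb E[\sigma_u\mid\mathcal G,M_j,\mathcal F]=b_u.$$

For $i>j$, a point of $Y_j$ belongs to $Y_i$ exactly when its color is in $A_i$. So all later updates are determined by $(\mathcal G,\mathcal F)$. Consequently $B_j$ and $X_j$ are determined by $(\mathcal G,M_j,\mathcal F)$. Using (★) and Lemma 4,
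$$\mathbb E\sum_{u\in B_j\cap X_j}\sigma_u=\mathbb E\sum_{u\in B_j\cap X_j}b_u\le\mathbb E\sum_{u\in X_j}|b_u|=2^{j-h}\,\mathbb E\sum_{u\in Y_j}|b_u|\le2^{j-h}\sqrt{2S\nu}.$$
The left side equals $2\,\mathbb E|B_j\cap X_{j-1}|-\mathbb E|B_j\cap X_j|$. Divide by $\mathbb E|X_j|=2\,\mathbb E|X_{j-1}|=2^{j-h}\nu$. ∎

### 3.4 The contradiction

Put $\beta_j=\langle B_j\mid X_j\rangle$. Since $B_{j-1}=\mathcal T_j\cup B_j$, Lemma 8 and (5) give
$$\beta_{j-1}\le\beta_j+2\,\mathbb E|Z_j|/\nu+\sqrt{2S/\nu}.$$
Lemma 6 with $P=X_0$, together with (5), gives $\frac23-3\delta\le\beta_0+\mathbb E|Z_0|/\nu$. Also $\beta_h=\langle R\mid X\rangle$. Summing and applying Lemma 7,
$$\langle R\mid X\rangle\ge\tfrac23-39\delta-h\sqrt{2S/\nu}.\tag{6}$$
On the other hand, Lemma 6 and (4) give
$$\langle R\mid G\rangle\le\tfrac13+21\delta.\tag{7}$$

Finally, condition on $\omega$, $\pi$, the color sets and $X\cup G$. Each point of $X\cup G$ then lies in $X$ independently with probability $1/2$, and $R$ is a function of $M_h$. Apply Lemma 4 with sign $+1$ on $X$ and $-1$ on $G$. It gives $\mathbb E|R\cap X|-\mathbb E|R\cap G|\le\sqrt{2S\cdot2\nu}$, that is,
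$$\langle R\mid X\rangle-\langle R\mid G\rangle\le2\sqrt{S/\nu}.\tag{8}$$

Combining (6), (7), (8) and (2),
$$\tfrac13\le60\delta+2(h+1)\sqrt{S/\nu}\le62\delta.$$
This is false for $\delta=1/300$. ∎

## 4. Proof of Theorem 1(b)

Timestamps reveal the age of deleted points, so Lemma 8 no longer applies. We use one insertion phase and one deletion phase.

**The stream.** Let $m=\lceil T/\delta\rceil$. Put $a=m$ if $T\le\sqrt{kn}$, and $a=\lceil\sqrt{kn}\rceil$ otherwise. Then $k\le a\le m$ and $a=\Theta(\min\{T,\sqrt{kn}\})$.

Choose a uniform $a$-subset $A\subseteq[m]$ and a uniform $\kappa$-subset $A^*\subseteq A$. Set
$$\nu=\min\Big\{\frac{\delta n}2,\ \frac{a|V|}{4m}\Big\},\qquad\theta=\frac{\nu m}{a|V|},\qquad Y=\{u\in V:\pi(u)\in A,\ \tau(u)\le\theta\}.$$
Insert $Y$ in increasing order of $\tau$. The checkpoint is the end of these insertions; let $M$ be the state there. Then delete $Y\setminus X$ in order of name, with timestamps.

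We have $\mathbb E|Y|=\nu$, condition (C1) holds, and $\lambda=\kappa\nu/a=\Theta(\Phi)$. If (C2) fails, the theorem follows from (1). Otherwise suppose, for a contradiction, that $S\le\delta^2\lambda$.

**Few points are touched.** We show that $\mathbb E|\mathcal T|\le41\delta\nu$. The insertions make at most $T\nu\le\delta\nu m$ queries in expectation.

If $T\le\sqrt{kn}$, then $A=[m]$ and the insertion sequence is independent of $\pi$. Lemma 5 gives $\mathbb E|\mathcal T|\le2S+8\delta\nu\le10\delta\nu$.

Otherwise, split $[0,\theta]$ into $s=\lceil\nu/(\delta a)\rceil$ equal intervals. This splits the insertions into $s$ blocks. For one block, condition on $\omega$, $A$, and the block's points with their order and colors. As in Lemma 7, Lemma 5 applies to the remaining points with $q=2/m$. If the block makes $Q$ queries, it touches at most $2S+16\,\mathbb EQ/m$ hidden points in expectation.

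The expected number of block points that share a color with another block point is at most $(\nu/s)^2/a\le\delta\nu/s$. Every other block point touched during the block has a touched hidden partner of its own color, and these partners are distinct. Summing over the blocks,
$$\mathbb E|\mathcal T|\le4Ss+32\delta\nu+\delta\nu.$$
Since $a^2\ge kn$, we have $\lambda\le a$. Also $\lambda\le\nu$. Hence $Ss\le S\nu/(\delta a)+S\le2\delta\nu$, which proves the bound.

Given $A$, the set $A^*$ is independent of the run up to the checkpoint. So both $\langle\mathcal T\mid X\rangle$ and $\langle\mathcal T\mid G\rangle$ are at most $(\kappa/a)\,\mathbb E|\mathcal T|/\lambda\le41\delta$. Lemma 6 with $P=X$ yields
$$\langle R\mid X\rangle-\langle R\mid G\rangle\ge\tfrac13-88\delta.\tag{9}$$

**The memory bound.** Condition on $\omega,\pi,A,A^*$, the set $X\cup G$, and all $\tau$-values outside $X\cup G$. We may generate the remaining values as follows:

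1. Draw independent uniform $\xi_1,\xi_2,\ldots\in[0,\theta]$.
2. Split $X\cup G$ into $X$ and $G$ by independent uniform signs.
3. Give the points of $X$, in order of name, the values $\xi_1,\dots,\xi_{|X|}$.

The values on $G$ play no further role. Condition on the sequence $\xi$ as well. The signs remain uniform, and all deletion timestamps are now determined by $|X|$.

Thus $R$ is a function of $(M,|X|)$, which takes at most $2^{2S}$ values. By Lemma 4, the left side of (9) is at most $\sqrt{8S/\lambda}\le3\delta$. So $\frac13\le91\delta$, a contradiction. ∎

## 5. Proof of Theorem 2

Constants in this section may depend on $p$. Balls $B(x,r)$ are closed. "With high probability" means with failure probability $N^{-c}$ for a sufficiently large constant $c$. We may assume that $\varepsilon$ is below a small constant, and that the claimed memory is below $N$, since otherwise we can store $X$.

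We use two standard results.

**$\ell_0$-sampling [20].** There is a sketch of a subset of $[N]$ under insertions and deletions, with polylogarithmic space and update time. For a nonempty set, its output is within total variation distance $N^{-c}$ of a uniform element, for any chosen constant $c$.

**Bernstein's inequality.** If $W_i$ are independent, $|W_i|\le H$ and $\sum_i\mathbb EW_i^2\le v$, then
$$\Pr\Big[\Big|\sum_i(W_i-\mathbb EW_i)\Big|>t\Big]\le2\exp\Big(-\frac{t^2}{2v+2Ht}\Big).$$

### 5.1 Hashing with few queries

Let $\ell=2^{h-1}\le N$, and put $\ell_i=2^{h-i}$ for $1\le i\le h$. Suppose we have landmark sets $L_1,\dots,L_h\subseteq U$.

For a point $x$, put $L_0=\{x\}$, $L_{h+1}=\emptyset$ and $d_i=d(x,L_i)$, where $d(x,\emptyset)=\infty$. For $r>0$, let $i$ be the least index with
$$d_{i+1}>d_i+3r.$$
Let $\varphi_r(x)$ be the nearest point of $L_i$ to $x$, breaking ties by name. Call $i$ its *level*.

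With $\gamma=3h$, minimality of $i$ gives
$$d(x,\varphi_r(x))\le\gamma r.\tag{10}$$
Moreover, if $d(x,c)\le r$, then
$$d(c,L_{i+1})\ge d_{i+1}-r>d_i+2r\ge d(c,\varphi_r(x))+r.\tag{11}$$

**Lemma 9.** The landmarks can be chosen so that, for all $c\in U$ and $r>0$,
$$\mathbb E\,|\varphi_r(X\cap B(c,r))|\le\Lambda,\tag{12}$$
with the following parameters.

- **(a)** In the ordinary model, $\Lambda=\tilde O(N/\ell)$ and the landmarks take $\tilde O(1)$ bits.
- **(b)** In the timestamped model, for $\ell\le n$, we have $\Lambda=\tilde O(n/\ell)$ and the landmarks take $\tilde O(\ell)$ bits with high probability.

In both cases $\tilde O(\ell)$ queries determine $\varphi_r(x)$ for all $r$, and an insertion and its matching deletion receive the same values.

*Proof.* (a) Embed $U$ in a binary field of size less than $2N$. Form $L_i$ from $\ell_i$ pairwise independent uniform field elements, discarding those outside $U$. Use independent seeds for different $i$. The landmarks can be enumerated from these seeds.

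Let $J_i=\{u:d(c,u)<d(c,L_i)\}$. If $|J_i|\ge s$, then $L_i$ misses the $s$ points nearest to $c$, under a fixed tie-breaking rule. By Chebyshev's inequality, this has probability at most $2N/(s\ell_i)$. So $\mathbb E|J_i|=O((N/\ell_i)\log N)$.

By (11), a level-$i$ value of $\varphi_r$ on $B(c,r)$ lies in $J_{i+1}$. We count values by level:

- Level $0$ contributes at most $|J_1|$ values.
- For $1\le i<h$, the sets $L_i$ and $J_{i+1}$ are independent. So level $i$ contributes at most $(\ell_i/N)\,\mathbb E|J_{i+1}|=O(\log N)$ values in expectation.
- Level $h$ contributes at most one value.

(b) Each insertion joins each $L_i$ independently with probability $q_i=\ell_i/n$. Keep every landmark and its insertion time, even after it is deleted. By a Chernoff bound there are $O(\ell+\log N)$ landmarks with high probability; abort otherwise.

For a point inserted at time $t$, evaluate $\varphi_r$ using only landmarks inserted at times at most $t$. The timestamp allows the same computation at deletion.

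Regard every insertion as joining level $0$, with $q_0=1$. Group the insertions into *bands* by the value $\lfloor d(c,\cdot)/r\rfloor$. By (10), the values of $\varphi_r$ on $X\cap B(c,r)$ lie in the first $3h+2$ bands.

A level-$i$ value comes from an insertion that joined level $i$. By (11), no earlier insertion in its band joined level $i+1$. For $i<h$, the expected number of such insertions in one band is at most
$$\sum_{j\ge0}q_i(1-q_{i+1})^j=q_i/q_{i+1}.$$
This is $n/\ell$ for $i=0$, and $2$ for $1\le i<h$. Level $h$ has at most one landmark in expectation. So $\Lambda=(3h+2)(n/\ell+2h)+1$ suffices. ∎

### 5.2 The sketch

Let $b$ be the least power of two with $b\ge8k\Lambda$, where $\Lambda\ge1$. For a sufficiently small constant $c_p>0$, put
$$\eta=\frac{c_p\,\varepsilon^{\bar p}}{\log N},\qquad K=\Big\lceil\frac{2(8\gamma)^p}\eta\Big\rceil.$$

Run $\Theta(\log N)$ independent repetitions. Each has its own landmarks and its own pairwise independent hash $\psi:U\to[b]$.

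In each repetition, and for each power of two $r\in[N^{-2}/(8\gamma),\,N\Delta]$, partition the live set into $b$ *buckets* according to $\psi(\varphi_r(x))$. For every bucket, maintain its exact size and $K$ independent $\ell_0$-samplers.

At the end, define for $x\in X$
$$\mu(x)=\sum_{\text{buckets }\beta\ni x}\frac1{|\beta|},$$
where the sum runs over all repetitions and scales. Draw the $K$ samples from every nonempty bucket. **Output each sample $x$ with weight $1/(K\mu(x))$.** This is the "balance heuristic" weighting of Veach and Guibas [21].

The value $\mu(x)$ is computed by hashing $x$ again and reading the counters. In case (b), the samplers store pairs (point, insertion time) so that this is possible.

The sketch takes $\tilde O(\varepsilon^{-\bar p}k\Lambda)$ bits in addition to the landmarks. An update takes $\tilde O(\ell)$ queries and $\tilde O(\ell+\varepsilon^{-\bar p})$ time.

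Choose $\ell$ as large as the query budget $T$ permits. In case (b), also require $\ell\le\sqrt{kn}$. This gives the stated resource bounds. If even $\ell=1$ exceeds the budget, then $T=\tilde O(1)$ and storing $X$ meets the bounds.

It remains to prove that the output is a coreset. Assume $X\ne\emptyset$. At a total cost of $N^{-c}$ in probability, we treat all samples as exactly uniform and independent.

### 5.3 Local radii

Let $F=\max\{\mathrm{OPT},1\}/k$. For $x\in X$, define the Mettu–Plaxton radius
$$\rho(x)=\min\{r>0:\ r^p\,|X\cap B(x,r)|\ge F\}.$$
Then $N^{-2}\le\rho(x)\le N\Delta$. These radii are used only in the analysis.

**Lemma 10.** We have $\sum_{x\in X}\rho(x)^p=O(kF)$. Moreover, there is a map $a:X\to X$ such that, for all $x\in X$,
$$d(x,a(x))\le2\rho(x),\qquad|a^{-1}(a(x))|\ge\frac F{(2\rho(x))^p}.$$

*Proof.* Let $P$ be a nonempty cluster of an optimal solution, with center $c$ and cost $W_P$. At least half of $P$ lies within distance $r_P=(2W_P/|P|)^{1/p}$ of $c$. So for $x\in P$,
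$$\rho(x)\le\max\{d(x,c)+r_P,\ (2F/|P|)^{1/p}\}.$$
Hence $\sum_{x\in P}\rho(x)^p=O(W_P+F)$. Summing over the clusters proves the first claim.

For the second claim, scan $X$ in nondecreasing order of $\rho$. Make $x$ a *leader* if no earlier leader is within distance $2\rho(x)$. The balls $B(u,\rho(u))$ around the leaders are disjoint. Every $x$ has a leader $a'(x)$, possibly itself, with $\rho(a'(x))\le\rho(x)$ and $d(x,a'(x))\le2\rho(x)$.

If $x\in B(u,\rho(u))$ for a leader $u$, put $a(x)=u$. Otherwise put $a(x)=a'(x)$.

In the first case, $\rho(u)\le2\rho(x)$. If not, $a'(x)$ would precede $u$ and would be within distance $\rho(u)+2\rho(x)<2\rho(u)$ of it, so $u$ would not be a leader.

Thus in both cases $d(x,a(x))\le2\rho(x)$ and $\rho(a(x))\le2\rho(x)$. Finally, for each leader $u$, the set $a^{-1}(u)$ contains $X\cap B(u,\rho(u))$, which has at least $F/\rho(u)^p$ points. ∎

**Lemma 11.** With high probability, every $x\in X$ satisfies
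$$\frac1{K\mu(x)}\le\frac{\eta F}{\rho(x)^p}.\tag{13}$$

*Proof.* Fix $x$ and the scale $r$ with $\rho(x)/(8\gamma)<r\le\rho(x)/(4\gamma)$. Let $C^*$ be an optimal solution. In one repetition, the bucket of $x$ can contain three kinds of live points $u$.

1. *Points with $\varphi_r(u)=\varphi_r(x)$.* By (10) they lie in $B(x,\rho(x)/2)$. There are fewer than $F/(\rho(x)/2)^p\le F/r^p$ of them.
2. *Other points within distance $r$ of $C^*$.* By (12), they have at most $k\Lambda$ distinct $\varphi_r$-values in expectation. The probability that any of them enters the bucket is at most $k\Lambda/b\le1/8$.
3. *The remaining points.* There are at most $\mathrm{OPT}/r^p\le kF/r^p$ of them in $X$, and each enters the bucket with probability $1/b$. More than $F/r^p$ enter with probability at most $1/8$.

So with probability at least $3/4$, the bucket has size at most $2F/r^p\le2(8\gamma)^pF/\rho(x)^p$. With high probability, this happens for every $x$ in at least one repetition. The choice of $K$ gives (13). ∎

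### 5.4 The output is a coreset

Fix hash functions satisfying (13). For $g:X\to\mathbb R$, let $\widehat g$ be the weighted sum of $g$ over the samples. It is a sum of independent terms, and
$$\mathbb E\widehat g=\sum_\beta\frac1{|\beta|}\sum_{x\in\beta}\frac{g(x)}{\mu(x)}=\sum_{x\in X}g(x).$$
By the same calculation, the second moments of the terms sum to $\sum_xg(x)^2/(K\mu(x))$. So Bernstein's inequality applies with
$$H=\eta F\max_x\frac{|g(x)|}{\rho(x)^p},\qquad v=\eta F\sum_x\frac{g(x)^2}{\rho(x)^p}.\tag{14}$$

**Group sizes.** Let $g$ be the indicator of a nonempty group $P=a^{-1}(u)$. By Lemma 10, $H\le2^p\eta|P|$ and $v\le2^p\eta|P|^2$. So the sampled weight of $P$ is $(1\pm\varepsilon)|P|$, except with probability $2e^{-\Omega(\varepsilon^2/\eta)}$. With high probability this holds for all groups.

**A fixed center set.** Fix $C$ with $1\le|C|\le k$. Put $D_x=d(x,C)$ and $W=\sum_{x\in X}D_x^p$. If $W=0$, the sample also has cost zero. Otherwise $W\ge\max\{\mathrm{OPT},1\}=kF$, and Lemma 10 gives
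$$\sum_x(D_x+\rho(x))^p=O(W),\qquad\sum_xD_{a(x)}^p=O(W).\tag{15}$$

Call $x$ *near* if $\varepsilon D_x\le\rho(x)$. Define
$$g_C(x)=\begin{cases}D_x^p-D_{a(x)}^p&\text{if $x$ is near},\\0&\text{otherwise}.\end{cases}$$
Since $|D_x-D_{a(x)}|\le2\rho(x)$, every $x\in X$ satisfies
$$D_{a(x)}^p+g_C(x)=(1\pm O(\varepsilon))\,D_x^p.\tag{16}$$

For near $x$, put $t_x=(D_x+\rho(x))/\rho(x)$, which lies in $[1,2/\varepsilon]$. The mean value theorem gives $|g_C(x)|=O(\rho(x)^p\,t_x^{p-1})$. By (14) and (15),
$$H=O(\eta F\varepsilon^{1-p}),\qquad v=O\Big(\eta F\sum_{x\text{ near}}t_x^{p-2}\,(D_x+\rho(x))^p\Big)=O(\eta F\varepsilon^{2-\bar p}\,W).$$
Since $W/F\ge k$, Bernstein's inequality yields
$$\Pr\Big[\Big|\widehat{g_C}-\sum_xg_C(x)\Big|>\varepsilon W\Big]\le2\exp\big(-\Omega(k\varepsilon^{\bar p}/\eta)\big).$$
For small enough $c_p$, this allows a union bound over the at most $N^k$ center sets.

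**Combining the estimates.** The function $x\mapsto D_{a(x)}^p$ is constant on each group. By the group-size estimates and (15), its sampled sum has error $O(\varepsilon W)$. The sampled sum of $g_C$ has error at most $\varepsilon W$.

The weights are positive, so (16) shows that the cost of $C$ on the sample is $(1\pm O(\varepsilon))W$. This holds for all $C$ simultaneously. Rescaling $\varepsilon$ proves Theorem 2. ∎

## 6. Scope of the results

Theorem 1 concerns black-box metrics, where every query made before the stream ends counts toward the update time. This is the model of the general-metric algorithms in [1, 7, 8, 9].

If instead the metric is known in advance and points may carry precomputed labels, small memory and fast updates are compatible. Take $\ell=\Theta(N)$ in Lemma 9(a). Label each point with its nearest landmark, and the distance to it, at every level and in every repetition. These labels have $\tilde O(1)$ bits and determine all hash values. The sketch then uses $\tilde O(k\varepsilon^{-\bar p})$ memory and $\tilde O(\varepsilon^{-\bar p})$ update time in every finite metric.

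The exact logarithmic factors in Corollary 3 remain open, as does the tradeoff against an adaptive adversary.
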